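\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\unf}[1]{\langle #1\rangle}
\newcommand{\lt}[1]{\mathtt{#1}}

\title{\bfseries Register minimization of streaming string transducers
is undecidable, unless the transducer may guess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding the least number of registers with which a
copyless streaming string transducer can compute a given regular function.
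Solutions were known only under restrictions on the updates, or on the origins
of the output letters. We prove that the problem is undecidable for
deterministic transducers, even if the output alphabet is unary and the question
is whether 13 registers can be reduced to 12. We also prove that the minimum is
computable for functional non-deterministic transducers. In that case an optimal
transducer is obtained from the given one by an MSO-definable change of origins.
\end{abstract}

\section{Introduction}

Streaming string transducers (SST) were introduced by Alur and
\v{C}ern\'y~\cite{AC10}. Such a device reads its input once and assembles its
output in registers, which can be concatenated but never duplicated.
Deterministic SST compute the \emph{regular functions}, as do two-way transducers
and transductions definable in monadic second-order logic (MSO)~\cite{EH01,AC10}.
Non-determinism adds no further functions~\cite{AD11}, and equivalence is
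decidable.

The registers are the only unbounded memory of an SST, so it is natural to ask
how many of them a given function needs. This \emph{register minimization problem}
has been solved for a series of restricted or related
models~\cite{AR13,DRT16,BGMP16,DJRV17,BLR24}, but has remained open for SST
themselves. It has two versions, because non-determinism can save registers. We
settle both.

Our main result is that the problem is undecidable for deterministic SST. This
holds for a fixed number of registers and a one-letter output alphabet. It thus
applies to copyless cost register automata over $(\Nat,+)$, in the sense
of~\cite{ADDRY13}. Our second result is that the least number of registers of a
functional SST is computable, for every regular function. This number is also
the minimum for unambiguous SST, and for deterministic SST with regular
look-ahead.

Our starting point is an idea of Bose, Muscholl, Penelle and
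Puppis~\cite{BMPP18}. They compare transducers through the \emph{origins} of the
output letters~\cite{Boj14}, and they allow distortions of the origins that are
described in MSO and can be compiled into a transducer. For an SST, the number
of registers is visible in the origins. Minimization is therefore a search for
the best distortion. With non-determinism, we show that it is enough to move
boundedly many letters per factor and to reorder factors with a computably
bounded period. A deterministic transducer has to choose the distortion while it
reads. By counting origins, we show that these choices can be forced to spell out
a run of a counter machine.

\paragraph{Related work and discussion.}
The closest positive result is due to Baschenis, Gauwin, Muscholl and
Puppis~\cite{BGMP16}. They minimize the registers of non-deterministic SST whose
updates never concatenate two registers. The deterministic models
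of~\cite{AR13,DRT16,DJRV17} also forbid combining registers. For cost register
automata over a field, with arbitrary linear updates, minimization is
decidable~\cite{BLR24}. Recent algebraic approaches to minimal streaming
transducers appear in~\cite{BLR26,BP26}. Register minimization is undecidable for
min-plus cost register automata~\cite{AAS26}. That model has a minimum operation
and, unlike ours, an undecidable equivalence problem.

The link between registers and origins was found by Boja\'nczyk, Daviaud, Guillon
and Penelle~\cite{BDGP17}. Filiot, Jecker, L\"oding and Winter~\cite{FJLW23} define
a delay between origin mappings, and decide register minimization up to a
\emph{given} delay. They also show that equivalent SST have bounded delay. We use
this theorem, but it does not suffice, because its bound depends on the unknown
transducer. To remove this dependence we rely on Colcombet's regular cost
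functions~\cite{Col13}. Reordering periodic factors is an idea from the study of
one-way definability~\cite{FGRS13,BGMP16}. Because of this reordering, we follow
the method of~\cite{BMPP18} with a different class of distortions.

\paragraph{Overview.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:det} treats
deterministic transducers, and Section~\ref{sec:fun} functional ones. The last two
can be read independently.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words.}
A word has \emph{period} $q\ge1$ if any two of its letters at distance $q$ are
equal. The \emph{root} of a non-empty word is the shortest word of which it is a
power. The \emph{window} of radius $D$ at a position $j$ is the factor from $j-D$
to $j+D$, provided that these positions exist.

\begin{lemma}\label{lem:periods}
\begin{enumerate}
\item If $q$ is the least period of $v$, then it is the least period of every
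factor of $v$ of length at least $2q$. For $m\ge2$, the least period of $u^m$ is
the length of the root of $u$.
\item If $|v|>2P$ and every window of radius $P$ in $v$ has a period at most $P$,
then so has $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word of length at least $q+q'$ with periods $q,q'$ has period
$\gcd(q,q')$~\cite{FW65}. So the least period of the factor divides $q$, and it is
then a period of $v$. Likewise, the least period of $u^m$ divides the length of the
root, and hence equals it. For the second item, consecutive windows share $2P$
letters, so they have the same least period.
\end{proof}

\paragraph{Transducers.}
Let $X$ be a non-empty finite set of registers and $\Gamma$ an output alphabet.
An \emph{update} is a map $\sigma\colon X\to(X\cup\Gamma)^*$ in whose images, taken
together, each register occurs at most once. We extend it to a morphism that fixes
$\Gamma$. A sequence of updates $w=\sigma_1\cdots\sigma_n$ has the effect
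$\sigma_w=\sigma_1\circ\dots\circ\sigma_n$, which expresses the contents after $w$ in
terms of the contents before $w$. The \emph{skeleton} of $w$ is obtained from
$\sigma_w$ by erasing the letters of $\Gamma$. Skeletons form a finite monoid.

An \emph{SST} is a finite automaton in which every transition and every final
state carries an update. An accepting run thus yields a sequence $w$ of updates,
ending with that of the final state. Registers are initially empty. The output
$\out(w)$ is the content of a designated register after $w$. An SST is
\emph{deterministic} or \emph{unambiguous} if its automaton is, and
\emph{functional} if it defines a partial function. Two SST are \emph{equivalent} if
they define the same relation.

A functional SST becomes unambiguous if we keep only the lexicographically least
accepting run on each input, which is a regular restriction. That run can also be
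followed deterministically with regular look-ahead, and conversely look-ahead can
be guessed. None of these constructions adds registers.

\paragraph{Origin semantics.}
The \emph{origin} of a position of $\out(w)$ is the index of the update that wrote
it. The \emph{width} of a sequence of integers $t_1,\dots,t_m$ is the maximum, over
all thresholds $t$, of the number of maximal intervals in $\{i: t_i\le t\}$. In a run
with $k$ registers, the sequence of origins has width at most $k$. Indeed, the output
letters with origin at most $t$ are those of some of the registers at time $t$. The
following is immediate from the definition.
\begin{itemize}
\item[(W)] The width does not grow if we delete an entry, repeat an entry, or
insert between two adjacent entries a value that lies between them.
\end{itemize}

An \emph{MSO transduction} takes a word together with set parameters that satisfy
an MSO formula. It returns a word whose positions are pairs $(t,i)$, where $t$ is an
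input position, called the origin, and $i$ ranges over a fixed finite set. The set of
these positions, their order and their labels are defined in MSO. The map
$w\mapsto\out(w)$ is of this form, over any finite set of updates~\cite{AC10,Boj14}.
The next lemma is essentially from~\cite{BDGP17}.

\begin{lemma}\label{lem:width}
If all origin sequences of an MSO transduction have width at most $k$, then one
can construct an SST with $k$ registers that defines the same relation.
\end{lemma}

\begin{proof}
At time $t$, let the $i$-th register hold the $i$-th maximal interval of output
positions with origin at most $t$. Each such interval is made of intervals for time
$t-1$ and boundedly many new letters. So the update at time $t$ belongs to a finite
set, and it is determined by MSO formulas. The SST guesses the parameters and the
updates, and verifies these formulas with its automaton.
\end{proof}

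\paragraph{Idempotent skeletons.}
Suppose that $w$ has an idempotent skeleton. Call a register $z$ \emph{persistent} if
$\sigma_w(z)=l\,z\,r$ for some $l,r$. By idempotency, a register whose image contains
some register is persistent. So $\sigma_w$ maps all other registers into $\Gamma^*$.
Moreover, no register in $l$ or $r$ is persistent.

Each persistent register $z$ has two \emph{sides}, left and right. Let $w'$ have the
same skeleton as $w$, with $\sigma_{w'}(z)=l'\,z\,r'$. For a side $s$ of $z$, define
$s(w,w')\in\Gamma^*$ to be $\sigma_w(l')$ if $s$ is the left side, and $\sigma_w(r')$ if it
is the right side. If $w_1,\dots,w_m$ share an idempotent skeleton and $s_1,s_2$ are
the left and right sides of $z$, then induction on $m$ gives
\begin{equation}\label{eq:pump}
\sigma_{w_1\cdots w_m}(z)=
s_1(w_{m-1},w_m)\cdots s_1(w_1,w_2)\;\sigma_{w_1}(z)\;
s_2(w_1,w_2)\cdots s_2(w_{m-1},w_m).
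\end{equation}
On non-persistent registers, $\sigma_{w_1\cdots w_m}$ agrees with $\sigma_{w_m}$.

\section{Minimization of deterministic transducers}\label{sec:det}

In this section the output alphabet has one letter. We identify register contents
with natural numbers, and concatenation with addition.

\begin{theorem}\label{thm:det}
For every fixed $k\ge12$, it is undecidable whether a deterministic SST with $k+1$
registers and unary output is equivalent to a deterministic SST with $k$ registers.
\end{theorem}

Here is the intuition. Suppose that a transducer has read three numbers
$\alpha,\beta,\gamma$, and must be ready to report any of $\beta$, $\alpha+\beta$,
$\beta+\gamma$ and $\alpha+\beta+\gamma$. With three registers it can store
$(\alpha+\beta,\beta,\gamma)$ or $(\alpha,\beta,\beta+\gamma)$. It cannot store both
$\alpha+\beta$ and $\beta+\gamma$, since the total would count $\beta$ twice. The next
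input letter announces which of these two sums has to be kept. If that sum is in a
single register, then the transducer gains a register and never has to choose again.
Otherwise it faces the same choice in the next round. The transducer thus selects a
sequence of input letters on which it remains short of registers. We will read this
sequence as a run of a counter system.

\subsection{The reduction}

A \emph{counter system} has two counters ranging over $\Int$ and finitely many states,
with an initial state $q_{\mathrm{in}}$. Each state has two outgoing transitions,
numbered $0$ and $1$. A transition either adds a vector of $\Int^2$ to the counters, or
is a \emph{test} $[i]$, which can be taken only if counter $i$ is zero. A \emph{cycle} is
a non-empty run that ends with the state and the counter values it started with.

\begin{lemma}\label{lem:minsky}
From a two-counter Minsky machine one can compute a counter system with the following
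properties. If the machine halts from empty counters, then the system has a cycle
through $(q_{\mathrm{in}},0,0)$. Otherwise the system has no cycle at all.
\end{lemma}

\begin{proof}
Using the prime encoding of~\cite{Min67}, represent the counter values $n_1,n_2$ after
$t$ steps by $n=2^{n_1}3^{n_2}5^t$. A step from a non-halting state $q$ leads to a state
$q'$ and multiplies $n$ by some $\theta\in\{10,15,5,5/2,5/3\}$. Both $q'$ and $\theta$
depend only on $q$ and on the residue $r\in\{1,\dots,6\}$ of $n$ modulo $6$. The numbers
$6\theta$ and $\theta r$ are integers. For each $q$ and $r$, connect $q$ to $q'$ by a path
through fresh states, labelled
\[
(-6,6\theta)^*\quad(-r,\theta r)\quad[1]\quad(1,-1)^*\quad[2],
\]
where stars denote self-loops. Connect the halting state to a new state $q_{\mathrm{in}}$
by $(-1,0)^*\,[1]\,[2]$, and connect $q_{\mathrm{in}}$ to the initial state of the machine
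by $(1,0)$. Duplicating transitions and inserting additions of $(0,0)$ makes the branching
binary. A halting computation clearly gives the required cycle.

Conversely, consider any cycle. Every self-loop changes the counters, so the cycle visits
$q_{\mathrm{in}}$ or a state of the machine. At all these visits the second counter is
zero. The path for $q,r$ can be traversed from $(n,0)$ only if $n\in r+6\Nat$, and it then
ends in $(\theta n,0)$, with $\theta n>n$. Hence the cycle visits $q_{\mathrm{in}}$,
necessarily with both counters zero. From there it follows the computation of the
machine, and it can return only through the halting state.
\end{proof}

Fix such a system. We define a deterministic SST $\Tt$ with the 13 registers
\[
x_1,y_1,\ x_2,y_2,\ x_3,y_3,\qquad U,V,W,\qquad A,B,B',C .
\]
Put $\delta_i=x_i-y_i$. The differences $\delta_1,\delta_2$ represent the counters, and
$\delta_3$ accumulates the errors made at tests. An input consists of a preamble, any number
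of rounds, an ending, and a last letter called the \emph{query}:
\[
\begin{array}{ll}
\text{preamble:} & \lt u^*\,\lt v^*\,\lt w^*\;\lt s_1^*\,\lt s_2^*\,\lt s_3^*\\[2pt]
\text{round:} & \lt a^*\,\lt b^*\,\lt c^*\;(j,\eta)\;\lt d^*\;\lt s_1^*\,\lt s_2^*\,\lt s_3^*
  \qquad (j\in\{0,1\},\ \eta\in\{+1,-1\})\\[2pt]
\text{open ending:} & \lt a^*\,\lt b^*\,\lt c^*\\[2pt]
\text{closed ending:} & \$_i\;\lt e_1^*\cdots\lt e_8^*\qquad (i\in\{1,2,3\}).
\end{array}
\]
The letters $\lt u,\lt v,\lt w,\lt a,\lt c,\lt d$ increment $U,V,W,A,C,V$, respectively.
The letter $\lt b$ increments both $B$ and $B'$, and $\lt s_i$ increments both $x_i$ and
$y_i$. A letter $(j,\eta)$ is called a \emph{move}. It performs
\[
U:=\begin{cases}A+B&\text{if } j=0\\ B+C&\text{if } j=1\end{cases}
\qquad V:=B'\qquad W,A,B,B',C:=0 .
\]
In addition, $\Tt$ remembers a state of the counter system, initially $q_{\mathrm{in}}$, and
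the move follows transition $j$ from that state.
\begin{itemize}
\item If the transition adds $(n_1,n_2)$, then $\Tt$ adds $\max(n_i,0)$ to $x_i$ and
$\max(-n_i,0)$ to $y_i$, for $i=1,2$.
\item If it is a test $[i]$, then $\Tt$ adds to $(x_3,y_3)$ the pair $(x_i,y_i)$ when
$\eta=+1$, and the pair $(y_i,x_i)$ when $\eta=-1$. It also resets $x_i$ and $y_i$. The test
is not checked, but $\eta\delta_i$ is added to $\delta_3$.
\end{itemize}
The letter $\$_i$ resets the eight registers other than $x_i,y_i,U,V,W$. We rename them
$E_1,\dots,E_8$, and $\lt e_h$ increments $E_h$. Finally, the query names the value to be
output. The available queries are
\[
\begin{array}{ll}
\text{after the open ending:} & x_i,\ x_i+y_i\ (i=1,2,3),\ U,\ V,\ W,\ B,\ A+B,\ B+C,\ A+B+C,\\[2pt]
\text{after the ending with }\$_i\text{:} & x_i,\ y_i,\ U,\ V,\ W,\ E_1,\dots,E_8 .
\end{array}
\]
All updates are copyless.

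\begin{proposition}\label{prop:upper}
If the system has a cycle through $(q_{\mathrm{in}},0,0)$, then $\Tt$ is equivalent to a
deterministic SST with 12 registers.
\end{proposition}

\begin{proof}
Say that the input is \emph{on track} as long as the components $j$ of its moves follow the
cycle, repeated forever. On track, every test finds a zero counter. Hence $\delta_3=0$
whatever the signs are, and $\delta_1,\delta_2$ can be kept in the finite control.

On track, the new SST uses six registers for the $x_i$ and $y_i$, three registers from which
$U,V,W$ can be obtained as sums, and three working registers. After the preamble, the second
group holds $U,V,W$ themselves. On reading $\lt a^\alpha\lt b^\beta\lt c^\gamma$, the working
registers receive
\[
(\alpha,\beta,\beta+\gamma)\ \text{ if the next transition of the cycle is }0,\qquad
(\alpha+\beta,\beta,\gamma)\ \text{ if it is }1 .
\]
In both cases all queries of the open ending can be answered.

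If the next move stays on track, then the SST keeps $\alpha,\beta$ (for $j=0$) or
$\beta,\gamma$ (for $j=1$), and counts the letters $\lt d$ in a third register. The new values
of $U$ and $V$ are sums of these three numbers, and $W=0$. The three remaining registers become
the working registers.

If the move leaves the track, then the new value of $U$ is already in one register, and the new
value $\beta$ of $V$ is in another. Since $W$ remains zero, from then on the SST can simulate
$\Tt$ directly.

If $\$_i$ is read on track, then the SST keeps the smaller of $x_i,y_i$, from which it recovers
both, as it knows $\delta_i$. It also keeps the three registers for $U,V,W$. This leaves eight
registers for $E_1,\dots,E_8$.
\end{proof}

\subsection{Origins in a transducer with twelve registers}

For the converse, let $\Ss$ be any deterministic SST with 12 registers that is equivalent to
$\Tt$. A \emph{play} is a finite sequence $\pi$ of moves. It determines the values
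$\delta_i(\pi)$ reached by $\Tt$. Fix a play and an ending, and call the starred factors of the
corresponding inputs \emph{blocks}.

Choose $\omega\ge1$ such that, from every state of $\Ss$, reading $\omega$ or $2\omega$ copies
of a letter gives the same state and the same skeleton. Give each block $b$ the length
$\omega(n_b+2)$, where the $n_b\in\Nat$ are independent variables. After the first $\omega$
letters of $b$, the SST repeats $n_b+1$ times one sequence of updates with an idempotent
skeleton. So the states between blocks, and the skeletons of the blocks, do not depend on the
variables. By~\eqref{eq:pump}, at the end of $b$ or of any later block, the number of letters in
a register $R$ that have their origin in $b$ is an affine function of $n_b$ alone. Its slope is
non-negative. We call this slope, divided by $\omega$, the \emph{share} of $b$ in $R$. The
\emph{support} of $R$ is the set of blocks with a positive share. As $\Ss$ is deterministic,
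shares do not depend on the unread part of the input.

On a query, $\Ss$ outputs the sum of some distinct registers, which we say the query \emph{uses},
plus a constant. This constant is at most some $\kappa$ that depends only on $\Ss$. The answer of
$\Tt$ is a linear combination of the block lengths, plus a constant. Comparing slopes gives:
\begin{itemize}
\item[($*$)] The shares of a block in the registers used by a query add up to the coefficient of
that block in the answer of $\Tt$. In particular, the support of a used register contains no block
of coefficient zero.
\end{itemize}

The \emph{recent} blocks of a play are the $\lt a$-, $\lt b$-, $\lt c$- and $\lt d$-blocks of its
last round. For the empty play they are the $\lt u$-, $\lt v$- and $\lt w$-blocks.

\begin{definition}
A play is \emph{tight} if after every ending, just before the query, $\Ss$ has three registers
whose supports are non-empty and contain only recent blocks.
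\end{definition}

The empty play is tight, by ($*$) applied to the queries $U$, $V$ and $W$.

\begin{lemma}\label{lem:bounded}
If $\pi$ is tight, then $|\delta_i(\pi)|\le\kappa$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Take the ending with $\$_i$. Each query $E_h$ uses a register whose support consists of the
$\lt e_h$-block. Together with tightness this accounts for eleven registers. By ($*$), the queries
$x_i$ and $y_i$ use none of them. Both queries have coefficient $1$ on the last $\lt s_i$-block, so
both use the twelfth register. Their answers therefore differ by at most $\kappa$.
\end{proof}

\begin{lemma}\label{lem:extend}
If $\pi$ is tight, then there is $j\in\{0,1\}$ such that $\pi\,(j,\eta)$ is tight for both signs
$\eta$.
\end{lemma}

\begin{proof}
Consider the registers after the open ending, and call its three blocks $a,b,c$. Three registers
are given by tightness.

Every $\lt s$-block has coefficient $1$ in both registers of exactly one pair $(x_i,y_i)$, and
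coefficient $0$ in all other registers of $\Tt$. The last $\lt s_i$-block has coefficient $1$ in the
query $x_i$ and coefficient $2$ in the query $x_i+y_i$. A single share cannot account for both. So
for each $i$ there are two registers whose supports are non-empty and contain only $\lt s$-blocks of
the $i$-th pair. We have found nine distinct registers, and $a,b,c$ have no share in any of them.

The queries $A+B$, $B$ and $B+C$ use registers $R_a$, $R_b$ and $R_c$ such that
\[
a\in\operatorname{supp}R_a\subseteq\{a,b\},\qquad
\operatorname{supp}R_b=\{b\},\qquad
c\in\operatorname{supp}R_c\subseteq\{b,c\}.
\]
These are the three remaining registers. The query $A+B+C$ must use both $R_a$ and $R_c$, so the
shares of $b$ in these two add up to at most $1$. One of them is thus less than $1$. Assume that it
is the share in $R_a$, and take $j=0$. The other case is symmetric, with $j=1$.

Now continue the same input with the move $(0,\eta)$, the rest of the round, and any ending. Let $d$
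be the $\lt d$-block of this round. By the time of the query, the content of each of $R_a,R_b,R_c$
has been discarded or lies, undivided, in one register. All shares of $a,b,c$ come from these three
contents.

The query $U$ has coefficient $1$ on $a$ and $b$, and $0$ elsewhere. So it uses the content of $R_a$
and not that of $R_c$. Since the share of $b$ in $R_a$ is less than $1$, it also uses the content of
$R_b$. The query $V$ has coefficient $1$ on $b$ and $d$, and $0$ elsewhere. So it uses the content of
neither $R_a$ nor $R_c$, and it must use that of $R_b$. Hence the contents of $R_a$ and $R_b$ lie in
different registers. Both are used by $U$, so $d$ has no share in them, and $V$ uses a third register
in which $d$ has a positive share. These three registers have non-empty supports contained in
$\{a,b,d\}$.
\end{proof}

We can now conclude. As is usual in counter games, it is the opponent, here the input, who punishes
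wrong tests.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let first $k=12$. Halting from empty counters is undecidable~\cite{Min67}. By Lemma~\ref{lem:minsky}
and Proposition~\ref{prop:upper}, it suffices to derive a cycle from the existence of $\Ss$.

By Lemma~\ref{lem:bounded}, some tight play maximizes $\delta_3$ among all tight plays. Extend it
forever using Lemma~\ref{lem:extend}. At each test $[i]$, choose $\eta$ so that
$\eta\delta_i=|\delta_i|$. All these extensions are tight, so $\delta_3$ never increases. Hence
$\delta_i=0$ at each test $[i]$, and $(\delta_1,\delta_2)$ follows an infinite run of the counter
system. This run is bounded by Lemma~\ref{lem:bounded}, so it contains a cycle.

For $k>12$, give $\Tt$ another $k-12$ registers. Each counts a new block of the preamble, is never
reset, and can be queried after every ending. Proposition~\ref{prop:upper} carries them along. In
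Lemmas~\ref{lem:bounded} and~\ref{lem:extend}, ($*$) yields $k-12$ further registers, each with a
single new block as its support. The rest is unchanged.
\end{proof}

\section{Minimization of functional transducers by resynchronization}\label{sec:fun}

The reduction above exploits that a deterministic SST must commit itself before it sees the next
move. We now show that this is the only source of undecidability.

\begin{theorem}\label{thm:fun}
Given a functional SST, one can compute an equivalent functional SST with the least possible number
of registers. It can be chosen unambiguous.
\end{theorem}

Fix a functional SST $\Tt$ with $K$ registers, and a number $k\ge1$. Let $\Delta$ be the set of
updates of $\Tt$, each of which writes at most $c$ letters. Let $L\subseteq\Delta^*$ be the regular
set of update sequences of accepting runs.

\subsection{Schedules}

We describe a change of origins by cutting the output into segments. Each segment is to be produced
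in one sweep over an interval of the input, in either direction.

\begin{definition}
A \emph{schedule} for $w\in L$ is a factorization of $\out(w)$ into non-empty \emph{segments}, with two
positions in each segment, its \emph{entry} and its \emph{exit}. These may be equal, and may occur in
either order. We require that the origins of the first entry, the first exit, the second entry, the
second exit, and so on, form a sequence of width at most $k$.

A position is \emph{stray} if its origin is outside the closed interval between the origins of the
entry and the exit of its segment. For a set $Z$ of output positions, $\cost(w,Z)$ is the least $N$
such that, in some schedule, each segment has at most $N$ stray positions and each position of $Z$ is
among the first $N$ or the last $N$ positions of its segment.
\end{definition}

The cost is finite, since one can take a single segment whose entry is also its exit. A position is a
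\emph{$P$-break} if its window of radius $P$ exists and has no period at most $P$. We put
$\varphi_P(w)=\cost(w,Z)$, where $Z$ is the set of $P$-breaks of $\out(w)$.

\begin{example}\normalfont
The function $a^n\mapsto a^nba^n$ is computed by appending to two registers. The origins are then
$1,\dots,n,n+1,1,\dots,n$, a sequence of width $2$. Take the segment $a^nb$, with entry of origin $n$
and exit of origin $1$, followed by the segment $a^n$, with entry of origin $1$ and exit of origin $n$.
This schedule has width $1$ and bounded cost. Accordingly, one register suffices, if it is grown at
both ends.
\end{example}

The next proposition plays the role of the closure of transducers under resynchronization
in~\cite{BMPP18}.

\begin{proposition}\label{prop:realize}
If $\varphi_P$ is bounded on $L$, then one can construct an SST with $k$ registers that is equivalent
to $\Tt$.
\end{proposition}

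\begin{proof}
For each $N$, the property $\varphi_P(w)\le N$ is expressible in MSO, so a bound $N$ can be found by
search. We define an MSO transduction on $L$ whose parameters describe a schedule of cost at most $N$.

Give every stray position the origin of the entry of its segment. It can be named by this entry and by
its rank among the stray positions of the segment, so each origin is still used boundedly often. Next,
sort each segment by these origins, monotonically from the origin of the entry to that of the exit.
Break ties by the old order. By (W), the new origin sequence has width at most $k$.

Finally, label the $i$-th position of each sorted segment with the $i$-th letter of the original
segment. The output is then $\out(w)$ again. To see that this labelling is definable, remove the first
$N$ and last $N$ letters of the original segment. What remains has no $P$-break. By
Lemma~\ref{lem:periods}, it has length at most $2P$ or a period $q\le P$. So the label is determined by
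boundedly many letters at the two ends of the segment, by $i$ modulo $q$, and by the distances of $i$
from the two ends up to a fixed threshold. MSO can count in this way along any definable linear order.

Lemma~\ref{lem:width} gives an SST with $k$ registers that maps each $w\in L$ to $\out(w)$. It remains
to guess an accepting run of $\Tt$ and feed its updates to this SST.
\end{proof}

For the converse we use the completeness theorem for delays, in the following form.

\begin{theorem}[\cite{FJLW23}]\label{thm:delay}
For any two equivalent deterministic SST there are $d,\ell$ with the following property. The output on
every accepted input can be factorized into powers of words of length at most $\ell$, in such a way that
for every $t$ and every prefix made of whole factors, the numbers of positions of the prefix with origin
at most $t$ in the two runs differ by at most $d$.
\end{theorem}

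\begin{proposition}\label{prop:extract}
If $\Tt$ is equivalent to an SST $\Ss$ with $k$ registers, then $\varphi_P$ is bounded on $L$ for all
sufficiently large $P$.
\end{proposition}

\begin{proof}
We may ignore the finitely many runs on the empty word. Take as new inputs the pairs of accepting runs of
$\Tt$ and $\Ss$ on a common word. On these inputs $\Tt$ and $\Ss$ become equivalent deterministic SST. Let
$d,\ell$ be given by Theorem~\ref{thm:delay}, and let $P\ge\ell$.

Consider $w\in L$ and a matching run of $\Ss$. If $|\out(w)|\le4d$, then $\varphi_P(w)\le4d$. Otherwise,
group the factors from left to right, closing a segment as soon as its length exceeds $4d$. Add any
leftover to the last segment. Each segment consists of one factor with at most $4d$ further letters on
each side. So its $P$-breaks are among its first or last $4d+P$ positions.

In a segment, let $t^-$ and $t^+$ be the $(2d+1)$-th smallest and the $(2d+1)$-th largest $\Tt$-origin,
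counted with multiplicity. Then $t^-\le t^+$. Within the segment, the counts of Theorem~\ref{thm:delay}
differ by at most $2d$. Hence the segment has a position with $\Ss$-origin at most $t^-$, and one with
$\Ss$-origin at least $t^+$. If the former comes first, choose an entry with $\Tt$-origin $t^-$ and an exit
with $\Tt$-origin $t^+$. Otherwise exchange the roles. At most $4d$ positions are stray.

The resulting sequence of origins of entries and exits is obtained from the origin sequence of $\Ss$ by the
operations in (W). So it has width at most $k$, and $\varphi_P(w)\le4d+P$.
\end{proof}

\subsection{Bounding the periods}

The period $P$ in Proposition~\ref{prop:extract} depends on $\Ss$. The main step is to replace it by a number
that depends only on $\Tt$ and $k$.

\begin{proposition}\label{prop:period}
One can compute $P_0$ such that, if $\varphi_{P_0}$ is unbounded on $L$, then so is $\varphi_P$ for every
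$P\ge P_0$.
\end{proposition}

We will take nested loops that witness unboundedness, and perturb them until none produces a period between
$P_0$ and $P$. A perturbation has to respect the periods produced by inner loops, and this is why we will need
a finite scale of thresholds.

\paragraph{Cost functions.}
\emph{Cost MSO} extends MSO by atoms $|Y|\le N$, which must occur positively. A sentence maps each word to the
least $N$ that satisfies it, or to $\infty$. We view a regular language as a function with values $0$ and
$\infty$. A \emph{term} is a finite sequence of \emph{items}, and an item is either a letter or $F^\sharp$, for a
non-empty term $F$ called its \emph{body}. For a term $E$ whose letters are updates, $E\unf n$ is the word obtained
by reading every $\sharp$ as the exponent $n!$. Membership of $E\unf n$ in a regular language is eventually
constant. A function $g$ is \emph{bounded on $E$} if $\limsup_n g(E\unf n)<\infty$.

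\begin{theorem}[\cite{Col13}]\label{thm:cost}
Boundedness of cost MSO functions over words is decidable. Moreover, given finitely many such functions, one can
compute a finite monoid $M$, an operation $e\mapsto e^\sharp$ on its idempotents with
$ee^\sharp=e^\sharp e=e^\sharp$, and a value in $M$ for each letter, such that the following holds. Put
$\omega=|M|!$, and extend values to terms multiplicatively and by $\val(F^\sharp)=(\val(F)^\omega)^\sharp$. Then for
each given function $g$, the element $\val(E)$ determines whether $g$ is bounded on $E$. If $g$ is unbounded, then it
is unbounded on some term.
\end{theorem}

\paragraph{Marks.}
Let $\hat\Delta$ consist of the updates of $\Delta$ with any choice of \emph{marks} on the letters they write.
Periods, roots and breaks always ignore marks. If $\hat w\in\hat\Delta^*$ is a marked version of some $w\in L$, put
$\varphi(\hat w)=\cost(w,Z)$, where $Z$ is the set of marked output positions. Otherwise put $\varphi(\hat w)=0$. The
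definition of a schedule translates directly into cost MSO, so $\varphi$ and all $\varphi_P$ are definable. Note that
$\varphi$ does not refer to any period.

\paragraph{Loops.}
A term $E$ over $\hat\Delta$ is \emph{proper} if all its bodies have idempotent skeletons. Then the skeleton of
$E\unf n$ does not depend on $n$. The occurrences of items $F^\sharp$ in $E$, at any depth, are its \emph{loops}.

We define the effect $\sigma_E$ symbolically, with terms as images. For a concatenation, we compose. For a loop
$F^\sharp$ and a persistent register $z$ with sides $s_1,s_2$, we put
\[
\sigma_{F^\sharp}(z)=s_1(F,F)^\sharp\;\sigma_F(z)\;s_2(F,F)^\sharp ,
\]
omitting items with an empty body. Here $s(F,F')$ is defined from $\sigma_F$ and $\sigma_{F'}$ as it was for words.
On non-persistent registers, $\sigma_{F^\sharp}$ agrees with $\sigma_F$. This also defines a term $\out(E)$. In such
\emph{output terms} $O$, we read $\sharp$ as the exponent $n!-1$ to obtain $O\unf n$. By~\eqref{eq:pump}, we have
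$\out(E\unf n)=\out(E)\unf n$, and likewise for $s(F,F')$.

A side $s$ of a loop $F^\sharp$ is \emph{silent} if $s(F,F)$ is empty, \emph{flat} if $s(F,F)$ is a non-empty word
without $\sharp$, and \emph{deep} otherwise. The \emph{period} of a flat side is the length of the root of $s(F,F)$. The
\emph{level} of a loop is its number of silent sides, which is at most $2K$. By construction, every innermost body in
$\sigma_E$ is the word $s(F,F)$ of a flat side of a loop of $E$.

\begin{lemma}\label{lem:long}
Fix an output term $O$ and a number $P$. If a sufficiently long factor of some $O\unf n$ has least period $q\le P$, then
$q$ is the length of the root of an innermost body of $O$.
\end{lemma}

\begin{proof}
We may discard finitely many $n$. The word $O\unf n$ consists of powers $u^{n!-1}$ of innermost bodies. The stretches
before, between and after these powers have length bounded independently of $n$. So a long factor shares at least
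$2\max(P,|u|)$ consecutive letters with one of these powers, and Lemma~\ref{lem:periods} applies.
\end{proof}

\begin{lemma}\label{lem:level}
If a loop $F^\sharp$ has a flat side, then every loop $G^\sharp$ inside $F$ has a strictly greater level.
\end{lemma}

\begin{proof}
Write $F\unf n=w_1\,G\unf n^{n!}\,w_2$, using the first unfolding of $G^\sharp$. Let $z$ be persistent for $F$. After
$w_1G\unf n^{n!}$, the initial content of $z$ lies in a register $z'$ that is persistent for $G$. The map $z\mapsto z'$ is
injective, because the initial contents of distinct persistent registers end up in distinct registers.

Let $s$ and $s'$ be the left sides of $z$ and $z'$, or their right sides. By~\eqref{eq:pump}, $n!-1$ copies of
$s'(G,G)\unf n$ are placed on that side of the initial content of $z$, and they stay there. They are therefore part of
$s(F,F)\unf n$. So if $s$ is silent or flat, then $s'$ is silent.
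\end{proof}

An output term $O$ is \emph{$p$-sound} if there is $D$ such that, in the words $O\unf n$, no window of radius $D$ at a marked
position has a period at most $p$. It is enough to check this for large $n$, and $D$ can always be increased.

For $p\ge1$, let $M(p)$ be the monoid of Theorem~\ref{thm:cost} for the following functions of $w\in\hat\Delta^*$. We let
$s(w,w)$ be empty when it is not defined.
\begin{itemize}
\item The function $\varphi$ and, for each skeleton, the language of words with that skeleton.
\item For each side $s$, the length of $s(w,w)$, and the languages ``$s(w,w)$ is empty'' and ``$s(w,w)$ has no mark''.
\item For each side $s$, the largest radius of a window of $s(w,w)$ that has a marked centre and a period at most $p$, or $0$
if there is none.
\end{itemize}
The last function is at most $N$ exactly when, in every interval with a period at most $p$, every marked position has at most
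$N$ positions on one of its sides. So it is definable in cost MSO. For a proper term $F$ with an idempotent skeleton, the value
of $F$ in $M(p)$ thus determines which sides are silent, flat or deep, which of the terms $s(F,F)$ contain marks, and which are
$p$-sound.

\begin{lemma}\label{lem:short}
Let $s$ be a flat side of a loop $F^\sharp$, and let $M=M(p)$. There is a proper term $F'$, all of whose loops are copies of
loops of $F$, such that $\val(F')=\val(F)$ and $0<|s(F',F')|\le c|M|^2$.
\end{lemma}

\begin{proof}
Let $w=w_1w_2w_3$ have the skeleton of $F$. Every letter of $s(w,w)$ is one of the letters written by $w$. The number of those
written by $w_2$ depends only on $w_2$ and on the skeletons of $w_1$ and $w_3$. Call it the \emph{contribution} of $w_2$ in this
context.

Form a graph on the pairs $(x,y)$ of values of proper terms with $xy=\val(F)$. An item $I$ labels the edges from
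$(x,\val(I)y)$ to $(x\val(I),y)$. We allow all edges labelled by letters. We allow an edge labelled by a loop $I$ of $F$ if, for
large $n$, the contribution of $I\unf n$ in the context $(x,y)$ is zero. A path from $(1,\val(F))$ to $(\val(F),1)$ spells a
proper term $F'$ with the value of $F$, so $s$ is also flat for $F'$. A shortest such path has at most $|M|^2$ edges, and each
contributes at most $c$. It remains to show that a path exists.

We prove by induction on a subterm $H$ of $F$ that, if the contribution of $H\unf n$ in a context $(x,y)$ is bounded, then there
is a path from $(x,\val(H)y)$ to $(x\val(H),y)$. This is clear for letters and concatenations. Let $H=G^\sharp$. Since $G$ has an
idempotent skeleton, all copies of $G\unf n$ except the first and the last have the same context of skeletons. Their common
contribution must be zero for large $n$. Now $G^\omega G^\sharp G^\omega$ has the same value as $H$, and its middle item contributes
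zero. Each of its explicit copies of $G$ has the context of a first, a middle or a last copy in $H$. So the induction hypothesis
applies to each of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:period}]
Define thresholds by
\[
p_{2K}=1,\qquad p_\ell=\max\big(p_{\ell+1},\ c\,|M(p_{\ell+1})|^2\big)\quad(0\le\ell<2K),\qquad P_0=p_0 .
\]
Suppose that $\varphi_{P_0}$ is unbounded on $L$, and fix $P\ge P_0$. A \emph{witness} is a proper term $E$ such that $\varphi$ is
unbounded on $E$ and $\out(E)$ is $P_0$-sound.

A witness exists. Indeed, apply Theorem~\ref{thm:cost} to the function that agrees with $\varphi$ when the marked output positions
are exactly the $P_0$-breaks, and is $0$ otherwise. We get a term $E$ on which this function is unbounded. Replacing each body by a
suitable power makes $E$ proper and preserves its value. For large $n$, the marks in $\out(E)\unf n$ are the $P_0$-breaks, which
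gives soundness.

Call a flat side of a loop of level $\ell$ \emph{critical} if its period lies in the interval $(p_\ell,P]$. We show that a witness
with critical sides can be turned into a witness with fewer of them.

\smallskip\noindent\emph{The perturbation.}
Choose a loop $F^\sharp$ with a critical side $s_0$, such that no loop inside $F$ has a critical side. Let $\ell<2K$ be its level,
put $p=p_{\ell+1}$, and take values in $M(p)$. By Lemma~\ref{lem:level},
\begin{equation}\label{eq:gap}
\text{no flat side of a loop inside $F$ has its period in $(p,P]$.}
\end{equation}
Let $F'$ be given by Lemma~\ref{lem:short} for $s_0$. Let $D$ be a soundness constant for $\out(E)$, and choose $a\ge\max(2P,D)$
such that $\omega$ divides $a+1$. Obtain $E'$ from $E$ by the replacement
\[
F^\sharp\quad\longmapsto\quad F^{a+1}\,(F'F^{a+1})^\sharp .
\]
The two terms have the same value, so $\varphi$ is unbounded on $E'$.

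For a side $s$ of $F^\sharp$, put $u=s(F,F)$. Put $v=s(F,F')\,s(F',F)$ for a right side, and $v=s(F',F)\,s(F,F')$ for a left side.
From the definition of $s(\cdot,\cdot)$, in every unfolding we have
\begin{equation}\label{eq:length}
|v|=|u|+|s(F',F')| ,
\end{equation}
and the same identity holds for the numbers of marks. Hence $v$ is empty, is free of $\sharp$, or is free of marks exactly when $u$
is. By~\eqref{eq:pump}, the side $s$ of the new loop carries $vu^a$ or $u^av$. The only change in the effect is that, for each
non-silent side,
\begin{equation}\label{eq:replace}
u^{n!-1}\quad\text{becomes}\quad u^a\,(v\,u^a)^{n!}.
\end{equation}
Here and below, we write $u,v$ also for $u\unf n,v\unf n$.

\smallskip\noindent\emph{There are fewer critical sides.}
At the level of terms, \eqref{eq:replace} replaces items $u^\sharp$ by terms that still contain $\sharp$. So the loops that enclose
$F^\sharp$ keep their silent, flat and deep sides, and their flat sides keep their words. The new copies of loops from $F$ have no
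critical sides.

The new loop has level $\ell$ and the same flat sides as $F^\sharp$. Consider one of them, with old period $q$, and suppose that its
new period is at most $P$. The new word contains $u^a$, which has length at least $2P$. By Lemma~\ref{lem:periods}, the new period is
$q$. So no side becomes critical. Moreover, $q$ then divides $|v|$, and by~\eqref{eq:length} it divides $|s(F',F')|$. This is
impossible for $s_0$, because $0<|s_0(F',F')|\le p_\ell<q$. So the new period of $s_0$ exceeds $P$, and $s_0$ is no longer critical.

\smallskip\noindent\emph{Soundness is preserved.}
Let $n$ be large. The word $\out(E')\unf n$ is obtained from $\out(E)\unf n$ by applying~\eqref{eq:replace} to pairwise disjoint
factors. Consider a window of radius $D$ at a marked position $j$ of the new word. If it meets no inserted copy of $v$, then it occurs,
with its marks, in the old word. So it has no period at most $P_0$.

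Otherwise $j$ lies in a factor $u^avu^a$, at distance at most $D$ from $v$, for some side $s$ such that $u^\sharp$ occurs in $\out(E)$.
We show that a window at $j$ of some larger radius, independent of $n$ and $j$, cannot have a period at most $P_0$.
\begin{itemize}
\item Suppose that $s$ is flat. One of $u,v$ contains a mark, so $u$ does. Since $\out(E)$ is $P_0$-sound and contains $u^\sharp$, the
root of $u$ is longer than $P_0$. So $u^a$ has no period at most $P_0$, and it lies within a bounded distance of $j$.
\item Suppose that $s$ is deep. Since $u^\sharp$ occurs in $\out(E)$ and $p\le P_0$, the term $u^5=s(F^5,F^5)$ is $p$-sound. The term
$H=FFF'FF$ has the same value as $F^5$, and $s(H,H)$ contains $uvu$. So $uvu$ is $p$-sound. By~\eqref{eq:gap} and
Lemma~\ref{lem:long}, every long enough factor of $uvu$ with a period at most $P_0$ has a period at most $p$. Hence $uvu$ is
$P_0$-sound, say with constant $D'$. The length of $u\unf n$ tends to infinity, so for large $n$ the window of radius $D'$ at $j$ lies
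inside $uvu$.
\end{itemize}
There are finitely many sides, so $\out(E')$ is $P_0$-sound and $E'$ is a witness.

\smallskip\noindent\emph{Conclusion.}
By repeating this step we reach a witness $E$ without critical sides. No flat side of its loops has its period in $(P_0,P]$. By
Lemma~\ref{lem:long}, $\out(E)$ is then $P$-sound, say with constant $D\ge P$.

Let $E\unf n$ be a marked version of $w\in L$, and take a schedule that realizes $N=\varphi_P(w)$. Suppose that a marked position is not
among the first or last $N+D$ positions of its segment. Then its window of radius $D$ contains no $P$-break, so it has a period at most
$P$ by Lemma~\ref{lem:periods}. This contradicts soundness. Hence $\varphi(E\unf n)\le\varphi_P(w)+D$, and $\varphi_P$ is unbounded
on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fun}]
By Propositions~\ref{prop:realize}, \ref{prop:extract} and~\ref{prop:period}, $\Tt$ is equivalent to an SST with $k$ registers if and only
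if $\varphi_{P_0}$ is bounded on $L$. This is decidable by Theorem~\ref{thm:cost}. We test $k=1,\dots,K$, apply
Proposition~\ref{prop:realize} to the least $k$ that passes, and make the result unambiguous.
\end{proof}

\section{Conclusions}

We have shown that the least number of registers needed for a regular function is not computable for deterministic SST, and is computable
for functional SST. The contrast is sharpest for unary outputs. There a functional SST never needs more than one register, because it can
guess which letters will reach the output. Since equivalence of deterministic SST is decidable, Theorem~\ref{thm:det} also implies that the
size of a smallest deterministic SST with the optimal number of registers has no computable bound in the size of the given one.

Two questions remain. We did not try to optimize the constant 12, and our reduction says nothing about deterministic SST with fewer
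registers. We also do not know the complexity of the functional case. Our procedure iterates the construction of the monoids $M(p)$ a number
of times proportional to the number of registers, and we have no elementary bound for it.

\end{document}
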